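\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ox}{\mathcal O_X}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title[Hodge filtrations of supermanifolds]
{Supermanifolds, their Hodge filtrations, and the Hodge to de Rham
spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Hodge theory of a compact complex supermanifold $X$ of
dimension $(n|m)$ with that of its reduced manifold $X_0$. The Hodge
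filtrations of $X$ and $X_0$ differ by at most $\lfloor m/2\rfloor$
steps, and this is optimal. The Hodge filtrations defined by
differential forms and by integral forms are Poincar\'e dual. This
proves two conjectural statements of Polishchuk and Vaintrob and gives
the sharp form of a conjecture of Kontsevich.

If $X_0$ is K\"ahler, the differentials $d_r$ of the Hodge to de Rham
spectral sequence of $X$ vanish for $r>\min(n+1,\lceil m/2\rceil)$, and
for $r>\min(n+1,\lceil m/3\rceil)$ if $X$ is projected. Both bounds are
attained in every dimension by projective supermanifolds with nilpotent
periods. Any given page can be infinite dimensional; for the second
page this was a problem left open by Polishchuk.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

This paper is about how much of Hodge theory survives the addition of
odd coordinates. Let $X$ be a compact complex supermanifold of
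dimension $(n|m)$ whose reduced manifold $X_0$ is K\"ahler. The
holomorphic de Rham complex of $X$ is unbounded, but it still computes
$H^\bullet(X_0,\C)$. This space therefore has a second Hodge filtration
$F^pH^\bullet(X)\subset F^pH^\bullet(X_0)$, and there is a Hodge to de
Rham spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,q}=H^q(X,\Omega_X^p)\Longrightarrow H^{p+q}(X_0,\C).
\end{equation}
The two filtrations can be different, and \eqref{eq:ss} need not
degenerate at $E_1$. We determine exactly, in terms of $n$ and $m$, how
large the difference and how late the degeneration can be.

The two filtrations were compared by Polishchuk and Vaintrob \cite{PV}.
They proved that $F^{m+1}H^\bullet(X_0)\subset F^1H^\bullet(X)$. This is
equivalent to a conjecture of Kontsevich, that the cohomology of the
Berezinian sheaf maps into $F^{n-m}H^\bullet(X_0)$. For the higher steps
they conjectured that
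$F^{2p+m+1}H^\bullet(X_0)\subset F^{p+1}H^\bullet(X)$. They showed that
this would follow from their Conjecture~B, a duality between the Hodge
filtrations of differential and of integral forms, which they verified
for the first step and for projected $X$. We prove Conjecture~B
(Theorem \ref{thm:duality}) and, independently of it, the stronger
inclusion
\[
F^{p+\lfloor m/2\rfloor}H^\bullet(X_0)\subset F^pH^\bullet(X)
\qquad\text{for all }p
\]
(Theorem \ref{thm:filtration}). The shift $\lfloor m/2\rfloor$ cannot be
lowered for any $p\ge1$ (Theorem \ref{thm:filtsharp}). In particular the
optimal index in Kontsevich's conjecture is $n-\lfloor m/2\rfloor$.

As for the spectral sequence, Cacciatori, Noja and Re
\cite[Problem 5.14]{CNR} asked whether it always degenerates at $E_2$.
Polishchuk \cite{Pol} showed, for smooth proper supervarieties, that it
does when $X$ is split or $m=2$, and he found a counterexample of
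dimension $(1|3)$. He left open whether $E_2$ is always finite
dimensional. As far as we know there has been no general bound on the
page of degeneration, and no example with a nonzero differential beyond
$d_2$. We show that
\[
d_r=0\qquad\text{for }r>\min(n+1,\lceil m/2\rceil),
\]
that $m/2$ can be replaced by $m/3$ if $X$ is projected, and that both
bounds are attained in every dimension by projective supermanifolds
(Theorems \ref{thm:degeneration} and \ref{thm:sharp}). Late degeneration
occurs already on classical spaces: on Manin's $\Pi$-projective space of
dimension $(n|n)$ we have $d_r\ne0$ precisely for
$r\le\lceil n/2\rceil$. Moreover $E_r$ is finite dimensional for all $X$
of odd dimension $m\ge1$ if and only if $r>\lceil m/2\rceil$, and $E_2$
is infinite dimensional for a projective supermanifold of dimension
$(1|4)$.

The upper bounds come from contraction with an Euler vector field. In
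the split case there is a holomorphic one, and this is the argument of
\cite{Pol}; for the relation between Euler fields and splittings see
\cite{Kos,Bet}. In general there is only a smooth Euler field. Its
failure to be holomorphic produces a series of corrections, each of
which costs one step of the Hodge filtration and uses up at least two
odd coordinates. For the lower bounds we use period matrices with even
or odd nilpotent entries. Tori with such periods occur as Jacobians of
super curves in the work of Bergvelt and Rabin \cite{BR}, who observed
that odd periods destroy the Hodge decomposition; see also \cite{BGJRS}.
Two calculations needed for the examples are placed in an Appendix.

Some questions are not answered here. We find the possible lengths of
the differentials in each dimension, but not all their possible
positions $(p,q)$. Also, our nonprojected examples with an infinite
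dimensional page have twice the even dimension that the degeneration
bound would allow, and we do not know whether this is necessary.

\section{Differential forms and the Hodge filtration.}

\subsection{Complex supermanifolds.}
Let $X$ be a connected complex supermanifold of dimension $(n|m)$, with
local coordinates $(z,\theta)$. Let $\N\subset\Ox$ be the ideal
generated by the odd functions. Then $V=\N/\N^2$ is a vector bundle of
rank $m$ on $X_0$, and $\N^j/\N^{j+1}=\bigwedge^jV$. We call $X$
\emph{projective} if it has a closed embedding in a projective
superspace, and \emph{projected} if it retracts holomorphically onto
$X_0$.

\begin{defn}
Let $k\ge2$. We say that $X$ is \emph{$k$-split} if it has an atlas
whose transition functions satisfy
\begin{equation}\label{eq:ksplit}
z'\equiv f(z),\qquad \theta'\equiv g(z)\theta \pmod{\N^k},
\end{equation}
with $g(z)$ a matrix of holomorphic functions. We put
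\[
\rho=\rho(n,m,k)=\min(n+1,\lceil m/k\rceil).
\]
\end{defn}

\begin{exmpl}
Every supermanifold is $2$-split. A projected one is $3$-split, because
the even coordinates can be pulled back from $X_0$. A split one is
$k$-split for all $k$. \qed
\end{exmpl}

\subsection{Smooth forms.}\label{ss:smooth}
We use the Dolbeault resolution in which the even coordinates have
conjugates and the odd ones do not, cf.\ \cite{DW,CN}. Its sheaf $\A$ of
smooth functions is $C^\infty_{X_0}[\theta_1,\dots,\theta_m]$ in each
chart. If $z'=f(z)+\nu(z,\theta)$ with $\nu$ nilpotent, we put
$\bar z'=\overline{f(z)}$, and we substitute $z'$ into a smooth function
by Taylor expansion in $\nu$. The same rule defines pullback under any
holomorphic map. The sheaf $\A$ has even partitions of unity: lift an
ordinary one chart by chart and divide by the sum of the lifts.

Smooth forms are generated over $\A$ by the $dz_i$ and $d\theta_i$, of
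type $(1,0)$, and the $d\bar z_i$, of type $(0,1)$. We regard
$d=\partial+\dbar$ as odd, so $dz_i,d\bar z_i$ are odd and $d\theta_i$
is even. Brackets denote supercommutators. Let
$A=A(X)=\bigoplus A^{p,q}$ be the algebra of global smooth forms, and
$F^pA=\bigoplus_{p'\ge p}A^{p',\bullet}$. Locally the $\dbar$-complex of
$(p,\bullet)$-forms is a finite sum of ordinary Dolbeault complexes, so
it is a fine resolution of $\Omega^p_X$. Hence \eqref{eq:ss} is the
spectral sequence of the filtered complex $A$. We write $H^\bullet(X)$
for the cohomology of $A$, and $F^pH^\bullet(X)$ for the classes having
a representative in $F^pA$.

We denote by $\N^sA$ the forms whose coefficients are of order at least
$s$ in the $\theta_i$; the $d\theta_i$ are not counted here. In a chart
we also use the \emph{weight}, which is the total degree in the
$\theta_i$ and the $d\theta_i$. The operator that multiplies a monomial
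by its weight is called $W_0$.

\begin{rem}
On a smooth proper supervariety over $\C$ a coherent sheaf has a finite
filtration whose quotients are coherent on $X_0$. So by GAGA the
algebraic spectral sequences and filtrations of \cite{Pol,PV} agree with
the analytic ones. Conversely, projective supermanifolds are algebraic
\cite{TR}. \qed
\end{rem}

\subsection{A contracting homotopy.}\label{ss:homotopy}
Let $X$ be $k$-split. The restriction $A(X)\to A(X_0)$ is surjective in
each bidegree. Its kernel $K$ consists of the forms that locally have
only terms of positive weight.

Choose a locally finite atlas $\{U_i\}$ satisfying \eqref{eq:ksplit} and
a subordinate partition of unity $\{\kappa_i\}$. On $U_i$ let $\iota_i$
be contraction with the Euler field. This is the odd derivation that
kills functions, $dz$ and $d\bar z$, and sends $d\theta$ to $\theta$.
Put $\iota=\sum\kappa_i\iota_i$. By \eqref{eq:ksplit}, in each chart
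\begin{equation}\label{eq:iota}
\iota(dz)=a,\qquad \iota(d\theta)=\theta+b,
\end{equation}
where the components of $a$ and $b$ lie in $\N^k\A$. In particular
$\iota A\subset\N A$. Write
\[
[d,\iota]=W+R,\qquad W=[\partial,\iota],\quad R=[\dbar,\iota].
\]

The derivation $R$ has bidegree $(-1,1)$. It kills functions and
$d\bar z$, and sends $dz,d\theta$ to $\dbar a,\dbar b$. Therefore
$R(\N^sA)\subset\N^{s+k}A$.

The derivation $W$ has bidegree $(0,0)$. It preserves each $\N^sA$,
since $W\theta=\theta+b$. By \eqref{eq:iota} the operator $W-W_0$
strictly raises the weight in each chart. The weights occurring in
$K^{p,q}$ lie between $1$ and $m+p$, so $\prod_{w=1}^{m+p}(W-w)=0$ on
$K^{p,q}$. Thus $W$ is invertible on $K^{p,q}$. Its inverse is a
polynomial in $W$, and so also preserves $\N^sA$ for $s\ge1$.

It follows that $W+R$ is invertible on $K$. Define on $K$
\begin{equation}\label{eq:h}
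h=(W+R)^{-1}\iota=\sum_{j\ge0}h_j,\qquad
h_j=(-W^{-1}R)^jW^{-1}\iota .
\end{equation}

\begin{lem}\label{lem:homotopy}
We have $dh+hd=1$ on $K$, and $h(F^pK)\subset F^{p-\rho}K$. If
$\alpha\in F^pK$ and $\iota\alpha\in\N^kA$, then
$h\alpha\in F^{p-\lfloor m/k\rfloor}K$.
\end{lem}

\begin{proof}
The first statement holds because $[d,\iota]$ commutes with $d$. The
operator $h_j$ has bidegree $(-j-1,j)$ and takes values in $\N^{kj+1}A$.
So it vanishes unless $j\le n$ and $kj+1\le m$, that is, unless
$j+1\le\rho$. If $\iota\alpha\in\N^kA$, then
$h_j\alpha\in\N^{k(j+1)}A$, which vanishes unless
$j+1\le\lfloor m/k\rfloor$.
\end{proof}

In particular we recover the well known identification
$H^\bullet(X)=H^\bullet(X_0,\C)$.

\subsection{Comparison of the Hodge filtrations.}
No compactness or K\"ahler assumption is needed in this subsection.

\begin{thm}\label{thm:filtration}
If $X$ is $k$-split of dimension $(n|m)$, then for all $p$
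\[
F^{p+\lfloor m/k\rfloor}H^\bullet(X_0)\subset F^pH^\bullet(X)
\subset F^pH^\bullet(X_0).
\]
With $k=2$ this applies to every complex supermanifold.
\end{thm}

\begin{proof}
The second inclusion is clear. For the first, let
$\alpha_0\in F^{p'}A(X_0)$ be closed, where $p'=p+\lfloor m/k\rfloor$.
The even coordinates define a projection $\pi_i$ of $U_i$ onto its
reduction. Put $\alpha=\sum\kappa_i\pi_i^*\alpha_0\in F^{p'}A$.

Let $J$ be the sheaf of ideals generated by the sections of $\N^k\A$ and
their differentials. Then $dJ\subset J$. The forms in $J$ have
coefficients of order at least $k-1$, so those in $\iota J$ have
coefficients of order at least $k$. By \eqref{eq:ksplit} the maps
$\pi_i^*$ and $\pi_j^*$ agree on smooth functions modulo $\N^k\A$, hence
on forms modulo $J$. So $\alpha-\pi_i^*\alpha_0\in J$ on $U_i$, and
therefore $d\alpha\in J$.

Thus $d\alpha\in F^{p'}K$ and $\iota\,d\alpha\in\N^kA$. By Lemma
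\ref{lem:homotopy} the form $\alpha-h\,d\alpha$ is closed, lies in
$F^pA$, and restricts to $\alpha_0$.
\end{proof}

\subsection{Integral forms and duality.}
Let $X$ be compact. We recall the complex of integral forms
\cite{Man,Pen,CNR}. Its terms are
\[
\Sigma^{n-p}=\mathcal Hom_{\Ox}(\Omega^p_X,\Ber_X),\qquad p\ge0,
\]
and contraction makes $\Sigma^\bullet$ a graded
$\Omega^\bullet_X$-module. In a chart $\Sigma^\bullet$ is the tensor
product of $\Ox$ with the graded dual of $\C[dz,d\theta]$. With the
usual rule of signs its differential is
$\sum dz_i\,\partial/\partial z_i+\sum d\theta_i\,\partial/\partial\theta_i$,
the same expression as on $\Omega^\bullet_X$. So the Leibniz rule holds,
which means that the action
\begin{equation}\label{eq:action}
\Omega_X^\bullet\otimes_{\C}\Sigma^\bullet\to\Sigma^\bullet
\end{equation}
is a map of complexes.

The Poincar\'e lemma for integral forms says that the natural inclusion
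$\Omega^\bullet_{X_0}\to\Sigma^\bullet$ is a quasi-isomorphism. In degree
$n$ this inclusion identifies $\Omega^n_{X_0}$ with $\N^m\Ber_X$. Hence
$H^\bullet(\Sigma^\bullet)=H^\bullet(X_0,\C)$, and in particular
$H^{2n}(\Sigma^\bullet)=\C$. Let $F^jH^\bullet(\Sigma^\bullet)$ be the
image of $H^\bullet(\Sigma^{\ge j})$. The following is Conjecture~B of
\cite{PV}. The proof extends the one given there for $p=0$.

\begin{thm}\label{thm:duality}
For all $i$ and all $p\ge0$, the subspace $F^{p+1}H^i(X)$ is the
orthogonal complement of $F^{n-p}H^{2n-i}(\Sigma^\bullet)$ under the
Poincar\'e pairing of $X_0$.
\end{thm}

\begin{proof}
Call a map of complexes of sheaves $P\otimes_{\C}Q\to\Sigma^\bullet$
\emph{perfect} if the cup products
$H^i(P)\otimes H^{2n-i}(Q)\to\C$ are perfect pairings of finite
dimensional spaces. Suppose that subcomplexes $P'$ and $Q'$ annihilate
each other, and that the induced maps for $(P',Q/Q')$ and $(P/P',Q')$ are
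perfect. Then the map for $(P,Q)$ is perfect, by the long exact
sequences and the five lemma.

Take first $P=\Omega^p_X$ in degree $p$ and $Q=\Sigma^{n-p}$ in degree
$n-p$. The subsheaves $\N^jP$ and $\N^{m+1-j}Q$ annihilate each other.
The vector bundles $\N^jP/\N^{j+1}P$ and $\N^{m-j}Q/\N^{m-j+1}Q$ on
$X_0$ are in duality with values in $\N^m\Ber_X=\Omega^n_{X_0}$. By
Serre duality on $X_0$ and induction, $(P,Q)$ is perfect. (This is Serre
duality on $X$, cf.\ \cite{HW}.)

Next, $\Omega_X^{\ge p+1}$ annihilates $\Sigma^{\ge n-p}$ for reasons of
degree. So \eqref{eq:action} induces a map of complexes
\[
(\Omega_X^\bullet/\Omega_X^{\ge p+1})\otimes_{\C}\Sigma^{\ge n-p}
\to\Sigma^\bullet,
\]
which is perfect by induction on $p$.

A class $x\in H^i(X_0,\C)$ lies in $F^{p+1}H^i(X)$ exactly when its
image in $H^i(\Omega_X^\bullet/\Omega_X^{\ge p+1})$ is zero, that is,
when this image pairs to zero with every
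$s\in H^{2n-i}(\Sigma^{\ge n-p})$. On the constant subsheaf
$\C\subset\Omega^\bullet_X$ the action \eqref{eq:action} is scalar
multiplication. So the pairing in question is the Poincar\'e pairing of
$x$ with the image of $s$ in $H^{2n-i}(\Sigma^\bullet)$.
\end{proof}

Apply this to both $X$ and $X_0$, and take orthogonal complements in
Theorem \ref{thm:filtration}. For compact $k$-split $X$ and $j\le n$ we
obtain
\begin{equation}\label{eq:integral}
F^jH^\bullet(X_0)\subset F^jH^\bullet(\Sigma^\bullet)\subset
F^{j-\lfloor m/k\rfloor}H^\bullet(X_0).
\end{equation}
For $j=n-p$ and $k=2$ the last index is $n-p-\lfloor m/2\rfloor$,
compared with $n-2p-m$ in \cite[Theorem 2.2]{PV}. The case $j=n$ says
that $H^\bullet(X,\Ber_X)$ maps into
$F^{n-\lfloor m/2\rfloor}H^\bullet(X_0)$.

\section{The Hodge to de Rham spectral sequence.}

\subsection{Degeneration.}
A class in $E_r^{p,\bullet}$ is represented by a form $\beta\in F^pA$
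with $d\beta\in F^{p+r}A$. We have $d_r[\beta]=0$ if and only if
$d(\beta-\beta')\in F^{p+r+1}A$ for some $\beta'\in F^{p+1}A$. We record
two standard consequences.

\begin{lem}\label{lem:filtered}
\textup{(a)} If $d_r[\beta]=0$ and all differentials after $d_r$ vanish,
then $\beta$ is congruent modulo $F^{p+1}A$ to a closed form.

\textup{(b)} Let $t\ge0$. Then $d_r=0$ for all $r>t$ if and only if, for
every $p$, each exact form in $F^pA$ has a primitive in $F^{p-t}A$.
\end{lem}

\begin{proof}
For (a) apply the criterion above repeatedly; the filtration is finite
in each degree. In (b), suppose that such primitives exist and that
$d\beta\in F^{p+r}A$ with $r>t$. Then $d\beta$ has a primitive in
$F^{p+1}A$, so $d_r=0$. Conversely, suppose that $d_r=0$ for $r>t$. If
$d\beta\in F^pA$ and $\beta\in F^{p'}A$ with $p'<p-t$, then by (a) we can
subtract a closed form from $\beta$ so as to increase $p'$.
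\end{proof}

\begin{thm}\label{thm:degeneration}
Let $X$ be $k$-split of dimension $(n|m)$, and suppose that $d_r=0$ on
$X_0$ for all $r>t$. Then $d_r=0$ on $X$ for all $r>t+\rho$. In
particular, if $X_0$ is compact K\"ahler or a smooth proper variety, then
\[
d_r=0\qquad\text{for }r>\min(n+1,\lceil m/k\rceil).
\]
One may take $k=2$ for every $X$, and $k=3$ if $X$ is projected.
\end{thm}

\begin{proof}
Let $\alpha\in F^pA$ be exact. Its restriction to $X_0$ has a primitive
in $F^{p-t}A(X_0)$, which we lift to $\gamma\in F^{p-t}A$. Then
$\alpha-d\gamma$ is a closed element of $F^{p-t}K$. So
$\gamma+h(\alpha-d\gamma)$ is a primitive of $\alpha$ in
$F^{p-t-\rho}A$.
\end{proof}

\subsection{Detecting differentials.}
A $\dbar$-closed form in $\N^jA^{0,q}$ has a \emph{leading class} in
$H^q(X_0,\bigwedge^jV)$.

\begin{lem}\label{lem:leading}
Suppose that for all $j,q$ every element of $H^q(X_0,\bigwedge^jV)$ is a
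leading class. Then a form with nonzero leading class is nonzero in
$H^\bullet(X,\Ox)$.
\end{lem}

\begin{proof}
All the maps $H^\bullet(\N^j)\to H^\bullet(\N^j/\N^{j+1})$ are
surjective, so all the maps $H^\bullet(\N^{j+1})\to H^\bullet(\N^j)$ are
injective.
\end{proof}

The substitution $\theta\mapsto-\theta$ is a global automorphism of $X$.
We call a form \emph{fermionic} if it changes sign under this
automorphism. Fermionic forms lie in $K$.

\begin{lem}\label{lem:fermionic}
Let $X$ be $k$-split with $X_0$ compact K\"ahler and $m\ge1$. Let $\beta$
be a fermionic $q$-form such that $d\beta\in F^\rho A$ and $\beta^{0,q}$
is nonzero in $H^q(X,\Ox)$. Then $d_\rho$ does not vanish on the class
$[\beta]\in E_\rho^{0,q}$.
\end{lem}

\begin{proof}
Otherwise, by Theorem \ref{thm:degeneration} and Lemma
\ref{lem:filtered}(a), some closed form has $(0,q)$-component
$\beta^{0,q}$. The same is true of its fermionic part, which is exact
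because $K$ is acyclic. So $\beta^{0,q}$ would be $\dbar$-exact.
\end{proof}

\subsection{$\Pi$-projective spaces.}
The space $\PP^n_\Pi$, see \cite{Man,Noj}, has homogeneous coordinates
$(x_0,\dots,x_n\mid\xi_0,\dots,\xi_n)$, taken modulo
\begin{equation}\label{eq:pi}
x'=a(x+\tau\xi),\qquad \xi'=a(\xi+\tau x),
\end{equation}
with $a$ even and invertible and $\tau$ odd. The $j$th chart is given by
$x_j=1$, $\xi_j=0$, and one passes to it with $a=1/x_j$,
$\tau=-\xi_j/x_j$. Then $\xi_l'=\xi_l/x_j-x_l\xi_j/x_j^2$. So the reduced
space is $\PP^n$, and $\xi_l\mapsto dx_l$ identifies $V$ with
$\Omega^1_{\PP^n}$.

In each chart define the smooth functions
\[
H=\sum\bar x_lx_l,\qquad \lambda=H^{-1}\sum\bar x_l\xi_l .
\]
Under \eqref{eq:pi} we have $\bar x'=\bar a\bar x$, and hence
$H'=a\bar aH(1+\tau\lambda)$ and $\lambda'=\lambda+\tau$. Since $\tau$ is
holomorphic, $u=\dbar\lambda$ is a global $(0,1)$-form. It is even and
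fermionic. Also $\dbar\log H+\lambda u$ changes only by $d\log\bar a$, so
\[
e=d(\dbar\log H+\lambda u)
\]
is a global closed $2$-form. Its $(0,2)$-component is $u^2$.

The form $u^j$ lies in $\N^jA^{0,j}$. Its leading class is that of
$(\dbar\partial\log\sum|x_l|^2)^j$, which spans
$H^\bullet(\PP^n,\Omega^j)$. By Lemma \ref{lem:leading}, $u^j$ is nonzero
in $H^j(\PP^n_\Pi,\mathcal O)$ for $j\le n$.

\begin{thm}
On $\PP^n_\Pi$ the differential $d_r$, $r\ge1$, is nonzero if and only if
$r\le\lceil n/2\rceil$.
\end{thm}

\begin{proof}
The vanishing is Theorem \ref{thm:degeneration}. Let $2r-1\le n$, and
consider the following polynomial in the commuting forms $u$ and $e$:
\[
\beta=\int_0^u(t^2-e)^{r-1}\,dt .
\]
It is fermionic of degree $2r-1$. Both $u^2-e$ and $du$ lie in $F^1A$, so
\[
d\beta=(u^2-e)^{r-1}du\in F^rA,\qquad
\beta^{0,2r-1}=u^{2r-1}\int_0^1(t^2-1)^{r-1}dt .
\]
If $n=2r-1$, then $\rho(n,n,2)=r$, and $d_r[\beta]\ne0$ by Lemma
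\ref{lem:fermionic}. For larger $n$ restrict to a coordinate subspace
$\PP_\Pi^{2r-1}$. The forms $u$ and $e$ restrict to the corresponding
forms there, so again $d_r[\beta]\neq0$.
\end{proof}

\section{Nilpotent periods and sharpness of the bounds.}

For $I=\{i_1<\dots<i_j\}$ we write
\[
\theta_I=\theta_{i_1}\cdots\theta_{i_j},\qquad
\partial_I=\frac{\partial}{\partial\theta_{i_j}}\cdots
\frac{\partial}{\partial\theta_{i_1}},
\]
so that $\partial_I\theta_I=1$. On a product of curves a superscript $a$
denotes pullback from the $a$th factor.

\subsection{Curves with even nilpotent periods.}\label{ss:even}
Let $k$ be even, $n\ge1$ and $m\ge kn$. Put $S=\C^{0|m}$ and
$g=1+\binom mk$. Label the coordinates of $\C^g$ by $0$ and by the
$k$-element subsets $I$ of $\{1,\dots,m\}$. Let $T$ be the symmetric
matrix with
\[
T_{0I}=T_{I0}=\theta_I
\]
and all other entries zero.

Over the Siegel upper half space, the family of tori
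$\C^g/(\mathbb Z^g+Z\mathbb Z^g)$ is embedded in a projective space by
the third order theta functions. A general linear subspace of
codimension $g-1$ cuts the fibre at $Z=i1_g$ transversally in a smooth
connected curve $C$. It therefore cuts out a smooth family of curves
near $Z=i1_g$. Pull this family back to $S$ by $Z=i1_g+T$, call the
result $\mathcal C\to S$, and let
\[
X_{n,m}=\mathcal C\times_S\dots\times_S\mathcal C\qquad(n\text{ factors}).
\]
This supermanifold has dimension $(n|m)$ and reduction $C^n$. It is
closed in the product of $S$ with a projective space, so it is
projective. It is $k$-split because $T\equiv0$ modulo $\N^k$.

The hypothesis of Lemma \ref{lem:leading} holds for $X_{n,m}$. Indeed,
$V$ is trivialized by the global functions $\theta_i$. Every class in
$H^q(C^n,\mathcal O)$ is represented by a closed $(0,q)$-form, which
extends to a closed form on $X_{n,m}$ by Lemma \ref{lem:homotopy}.
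Multiply the $(0,q)$-component of the extension by monomials in the
$\theta_i$.

The curve $\mathcal C$ lies in the quotient of $\C^g\times S$ by the
translations $z\mapsto z+\mu+(i+T)\nu$, with $\mu,\nu\in\mathbb Z^g$.
These act on the conjugate coordinates by
$\bar z\mapsto\bar z+\mu-i\nu$. So the smooth functions
\[
y=(2i+T)^{-1}(z-\bar z),\qquad x=\bar z+iy
\]
are translated by $\nu$ and $\mu$, and $z=x+(i+T)y$. We obtain closed
$1$-forms
\[
w_I=d(x_I+iy_I),\qquad b=dy_0
\]
on $\mathcal C$. Since $z_I=x_I+iy_I+\theta_Iy_0$, the form
\begin{equation}\label{eq:phi}
\phi_I=w_I+\theta_Ib=dz_I-y_0\,d(\theta_I)
\end{equation}
has type $(1,0)$.

The $(0,1)$-component of $b$ reduces to $-d\bar z_0/2i$. This is nonzero
on $C$, because a complete intersection curve meets every divisor
$z_0=\text{const}$. By the K\"unneth formula and Lemma
\ref{lem:leading},
\begin{equation}\label{eq:nonzero}
\theta_J\,(b^1\cdots b^n)^{0,n}\ne0\quad\text{in }H^n(X_{n,m},\mathcal O)
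\end{equation}
for every $J\subset\{1,\dots,m\}$.

\begin{thm}\label{thm:filtsharp}
Let $k$ be even and $1\le p\le p'\le n$. The inclusion
$F^{p'}H^\bullet(X_0)\subset F^pH^\bullet(X)$ holds for all projective
$k$-split $X$ of dimension $(n|m)$ if and only if
$p'-p\ge\lfloor m/k\rfloor$.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{thm:filtration}. Suppose that $s=p'-p+1$
satisfies $ks\le m$, and choose disjoint $I_1,\dots,I_s$. The closed form
$w^1_{I_1}\cdots w^s_{I_s}$ on $X_{s,m}$ reduces to an $(s,0)$-form. By
\eqref{eq:phi} its $(0,s)$-component is
$\pm\theta_{I_1}\cdots\theta_{I_s}(b^1\cdots b^s)^{0,s}$. By
\eqref{eq:nonzero} its class $\gamma$ is not in $F^1H^s(X_{s,m})$.

Now take $X=X_{s,m}\times\PP^{p-1}\times\PP^{n-p'}$. The product of
$\gamma$ with the volume class of $\PP^{p-1}$ lies in
$F^{p'}H^\bullet(X_0)$. If it had a representative in $F^pA(X)$, then
restricting to a point of the last factor and integrating over
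$\PP^{p-1}$ would give a representative of $\gamma$ in $F^1A(X_{s,m})$.
\end{proof}

By Theorem \ref{thm:duality}, the shift in \eqref{eq:integral} is then
also optimal for even $k$.

\subsection{The last differential for even $k$.}
Keep $k$ even and take $m=kn+1$, so that $\rho=n+1$.

\begin{thm}\label{thm:even}
On $X_{n,kn+1}$ the differential
$d_{n+1}:E^{0,n}_{n+1}\to E^{n+1,0}_{n+1}$ is nonzero.
\end{thm}

\begin{proof}
Let $\Theta=\theta_1\cdots\theta_{kn+1}$, and consider the
$(n+1,0)$-form
\[
\alpha=\sum_{I_1,\dots,I_n}\phi^1_{I_1}\cdots\phi^n_{I_n}\,
d(\partial_{I_1}\cdots\partial_{I_n}\Theta).
\]
The $\theta_I$ and $\partial_I$ are even. For $Q\subset\{1,\dots,n\}$ put
\[
\beta_Q=\sum_{(I_a)_{a\notin Q}}\pi^1\cdots\pi^n\,
\Bigl(\prod_{a\notin Q}\partial_{I_a}\Bigr)\Theta,\qquad
\pi^a=\begin{cases}b^a&a\in Q,\\ w^a_{I_a}&a\notin Q.\end{cases}
\]
Expand $\alpha$ using \eqref{eq:phi}, and collect the terms in which
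$\theta_{I_a}b^a$ is chosen exactly for $a\in Q$. Let $s=|Q|$. The element
$f=(\prod_{a\notin Q}\partial_{I_a})\Theta$ has degree $ks+1$. By
\eqref{eq:id3}, used $s$ times, the sum over the $I_a$ with $a\in Q$
gives $df$ times $\prod_{j=1}^s\binom{kj}k=(ks)!/k!^s$. As the $\pi^a$ are
closed, $\alpha=(-1)^nd\beta$, where
\[
\beta=\sum_Q\frac{(k|Q|)!}{k!^{|Q|}}\,\beta_Q .
\]
The form $\beta$ is fermionic. Modulo $F^1A$ we have
$w_I\equiv-\theta_Ib$, so \eqref{eq:id1} gives
\[
\beta_Q\equiv(-1)^{n-s}\frac{(kn+1)!}{(ks+1)!\,k!^{\,n-s}}\;
b^1\cdots b^n\,\Theta .
\]
Therefore $\beta\equiv c\,b^1\cdots b^n\Theta$, with
\[
c=\frac{(kn+1)!}{k!^n}\sum_{s=0}^n\binom ns\frac{(-1)^{n-s}}{ks+1}
=\frac{(kn+1)!}{k!^n}\int_0^1(t^k-1)^n\,dt\ne0 .
\]
Now apply \eqref{eq:nonzero} and Lemma \ref{lem:fermionic}.
\end{proof}

\subsection{Flat bundles with odd periods.}\label{ss:flat}
The next construction works for every $k\ge2$, and it produces
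differentials in arbitrarily high degree. Fix $n\ge1$. Let $M$ have odd
coordinates $\theta_1,\dots,\theta_{kn},\eta$, and let
\[
M=\begin{cases}\C^{0|kn+1}&k\text{ odd},\\
G^n\times\C^{0|kn+1}&k\text{ even},\end{cases}
\]
where $G$ is an elliptic curve. Flat coordinates on $G^n$ are called
$t_1,\dots,t_n$. From now on $\Theta=\theta_1\cdots\theta_{kn}$, and $I$
ranges over the subsets of $\{1,\dots,kn\}$ of size $1$ or $k$. For
$1\le a\le n$ put
\[
v^a_I=\theta_I\frac{\partial}{\partial\zeta^a_I},\qquad
\zeta^a_I=\begin{cases}\eta&|I|\text{ odd},\\ t_a&|I|\text{ even}.
\end{cases}
\]
These are commuting even vector fields on $M$. Their Lie derivatives
\[
L^a_I=\theta_I\frac{\partial}{\partial\zeta^a_I}
+d(\theta_I)\frac{\partial}{\partial(d\zeta^a_I)}
\]
commute, and are nilpotent on the forms of any given degree.

Let $C$ now be any compact curve whose genus is the number of subsets
$I$. Choose bases $\{\chi_I\}$ of its antiholomorphic and $\{\omega_I\}$
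of its holomorphic differentials, with
$\int_C\chi_J\omega_I=\delta_{IJ}$. Put $Y=C^n$. Let $X\to Y$ be the flat
bundle with fibre $M$ on which a loop $\gamma$ acts by the translation
\[
\exp\Bigl(-\sum_{a,I}\Bigl(\oint_\gamma\chi^a_I\Bigr)v^a_I\Bigr).
\]
Modulo $\N^k$ this only adds a linear function of the $\theta_i$ to
$\eta$, so $X$ is $k$-split.

For odd $k$ the supermanifold $X$ is projected, of dimension $(n|kn+1)$.
It is projective, since a compact complex supermanifold that carries a
line bundle with ample reduction is projective \cite{LPW}. For even $k$
it has dimension $(2n|kn+1)$ and reduction $Y\times G^n$. In both cases
$\rho=n+1$.

Let $s^a_I$ be a primitive of $\chi^a_I$ on the universal cover of $Y$.
The operator $\exp(\sum s^a_IL^a_I)$ identifies $A(Y\times M)$ with
$A(X)$ and preserves bidegrees. Under this identification the
differential of $X$ becomes
\[
D=d_M+\sum_aD_a,\qquad D_a=d^a+\sum_I\chi^a_IL^a_I,
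\]
where $d^a$ is the exterior derivative along the $a$th factor of $Y$.

Fix $p>2n$. We define a functional $\ell$ on the forms of degree $2n+p$.
Expand the form in monomials in $\theta,\eta,d\theta,d\eta,dt,d\bar t$,
and take the coefficient of
\begin{equation}\label{eq:monomial}
\eta\,(d\eta)^p\,\Theta .
\end{equation}
Integrate this coefficient over $Y$ and, if $k$ is even, average over
$G^n$.

\begin{lem}\label{lem:ell}
The functional $\ell$ vanishes on $F^{n+p+1}A$ and on $D$-closed forms.
\end{lem}

\begin{proof}
Only the component of type $(n+p,n)$ contributes to $\ell$. Since
$2n+p>\dim_{\mathbb R}X_0$, closed forms of this degree are exact, so it
remains to see that $\ell\circ D=0$. The terms $d^a$ give zero by Stokes'
theorem. The terms containing $\partial/\partial t_a$ or
$\partial/\partial\bar t_a$ have average zero. Every other term of $D$
either removes $\eta$ or introduces some $d\theta_i$, so it does not
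produce the monomial \eqref{eq:monomial}.
\end{proof}

\subsection{Closed holomorphic forms of high degree.}
Let $\mathcal P=\C[\theta,\eta,d\theta,d\eta,dt]$, where the $dt_a$ are
omitted for odd $k$. Then $A(Y)\otimes\mathcal P$ is a subcomplex for
$D$. The \emph{height} of a monomial in $\mathcal P$ is its total degree
in $\eta,d\eta$ and the $dt_a$. It is preserved by $d_M$, and each
$L^a_I$ lowers it by one.

Fix a $2$-form $\mu$ on $C$ with integral $1$. In Appendix
\ref{app:twisted} we construct formal power series
$\psi_I=\omega_I+\cdots$ in commuting variables $T_J$, whose coefficients
are smooth $(1,0)$-forms on $C$, such that
\begin{equation}\label{eq:psi}
\Bigl(d+\sum_J\chi_JT_J\Bigr)\psi_I=T_I\,\mu .
\end{equation}
Pull $\psi_I$ back from the $a$th factor and substitute $T_J=L^a_J$. This
gives odd operators $\Psi^a_I$ on $A(Y)\otimes\mathcal P$. They
anticommute with each other and with $d_M$. If $\tau$ does not involve
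the $a$th factor of $Y$, then
\begin{equation}\label{eq:Psi}
D_a\Psi^a_I\tau=\mu^aL^a_I\tau .
\end{equation}
The operators $\epsilon^a_I=d\zeta^a_I\cdot\partial_I$ on $\mathcal P$ are
also odd, and they anticommute with each other. Consider the form
\begin{equation}\label{eq:alpha}
\alpha=\sum_{I_1,\dots,I_n}c_s\,\Psi^1_{I_1}\cdots\Psi^n_{I_n}\,
d_M\bigl(\eta\,(d\eta)^p\,\epsilon^1_{I_1}\cdots\epsilon^n_{I_n}\Theta\bigr),
\end{equation}
where $s$ is the number of singletons among $I_1,\dots,I_n$. It has type
$(2n+p+1,0)$.

\begin{lem}\label{lem:closed}
There are constants $c_0=1,c_1,\dots,c_n$ for which $D\alpha=0$.
\end{lem}

\begin{proof}
Clearly $d_M\alpha=0$. To calculate $D_a\alpha$, move $\Psi^a_{I_a}$ and
$\epsilon^a_{I_a}$ to the front of their products. The two signs cancel.
Fix the $I_b$ with $b\ne a$, and suppose that $s$ of them are singletons.
Then
\[
(d\eta)^p\prod_{b\ne a}\epsilon^b_{I_b}\Theta=(d\eta)^w\sigma,
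\]
where $w$ depends only on $s$. Here $\sigma$ is a polynomial of degree
$e=k+(k-1)s$ in the $\theta_i$, multiplied by some of the $dt_b$ with
$b\ne a$. We claim that for $j=1$ and $j=k$
\begin{equation}\label{eq:slot}
\sum_{|I|=j}L^a_I\,d_M\bigl(\eta(d\eta)^w\epsilon^a_I\sigma\bigr)
=B_j(s)\,(d\eta)^{w+1}d\sigma,
\end{equation}
with a positive number $B_j(s)$.

For odd $j$, the identities \eqref{eq:id1} and \eqref{eq:id2} give
\begin{multline*}
\sum_{|I|=j}L^a_I\bigl(\eta(d\eta)^{w+1}\partial_I\sigma\bigr)\\
=\binom ej(d\eta)^{w+1}\sigma+(w+1)\binom{e-1}{j-1}\eta(d\eta)^wd\sigma .
\end{multline*}
Applying $d_M$, which commutes with $L^a_I$, we obtain \eqref{eq:slot}
with $B_j(s)=\binom ej+(w+1)\binom{e-1}{j-1}$. For even $j$,
\[
\sum_{|I|=j}L^a_I\bigl(\eta(d\eta)^wdt_a\,\partial_I\sigma\bigr)
=\binom{e-1}{j-1}\eta(d\eta)^wd\sigma,
\]
and $B_j(s)=\binom{e-1}{j-1}$. This proves the claim.

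By \eqref{eq:Psi} and \eqref{eq:slot}, all the $D_a\alpha$ vanish
provided that
\[
c_sB_k(s)+c_{s+1}B_1(s)=0,\qquad s=0,\dots,n-1 .
\]
These equations determine $c_1,\dots,c_n$ recursively.
\end{proof}

\subsection{Infinite dimensional pages.}
We now find a primitive of $\alpha$ on which $\ell$ does not vanish.

\begin{thm}\label{thm:flat}
On the supermanifold $X$ of subsection \ref{ss:flat}, the differential
\[
d_{n+1}:E_{n+1}^{n+p,n}\to E_{n+1}^{2n+p+1,0}
\]
is nonzero for every $p>2n$. In particular $E_{n+1}$ is infinite
dimensional.
\end{thm}

\begin{proof}
Let $\iota$ be the odd derivation of $A(Y)\otimes\mathcal P$ that sends
$d\theta_i$ to $\theta_i$ and $d\eta$ to $\eta$, and kills $A(Y)$ and the
other generators of $\mathcal P$. Evaluating on generators we find
$[D,\iota]=W_0+R$, where
\[
R=-k'\sum_a\sum_{|I|=k}\chi^a_I\,\theta_I\,
\frac{\partial}{\partial(d\zeta^a)} .
\]
Here $(k',\zeta^a)=(k-1,\eta)$ for odd $k$, and $(k',\zeta^a)=(k,t_a)$ for
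even $k$. The weight now counts $\eta$ and $d\eta$ as well as the
$\theta_i$ and $d\theta_i$. The elements of positive weight form a
subcomplex containing $\alpha$, on which $W_0+R$ is invertible. So, as in
\eqref{eq:h},
\[
\beta=\sum_{j\ge0}(-W_0^{-1}R)^jW_0^{-1}\iota\alpha
\]
satisfies $D\beta=\alpha$. We will show that $\ell(\beta)\ne0$.

Consider three gradings: the antiholomorphic degree, the height, and the
total degree in the $\theta_i$ and $d\theta_i$. The functional $\ell$
sees only the degrees $(n,\,p+1,\,kn)$. The operators $\iota$ and $W_0$
preserve all three, and $R$ has degrees $(1,-1,k)$. Hence only the term
$j=n$ contributes, and only the part $\alpha_0$ of $\alpha$ of degrees
$(0,\,n+p+1,\,0)$. In \eqref{eq:alpha} the condition on the height
replaces each $\Psi^a_I$ by $\omega^a_I$, and the last condition then
forces $s=0$. Thus
\[
\alpha_0=\pm\sum_{\mathbf I}\sgn(\mathbf I)\,
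\omega^1_{I_1}\cdots\omega^n_{I_n}\,(d\eta)^{p+1}d\zeta^1\cdots d\zeta^n .
\]
The sum is over the ordered partitions $\mathbf I=(I_1,\dots,I_n)$ of
$\{1,\dots,kn\}$ into blocks of size $k$, and the sign is defined by
$\theta_{I_1}\cdots\theta_{I_n}=\sgn(\mathbf I)\Theta$.

Both $\alpha_0$ and $R$ are homogeneous for the weight, so the factors
$W_0^{-1}$ act as nonzero scalars. Also $R$ commutes with $\iota$. So
$\ell(\beta)$ is a nonzero multiple of $\ell(\iota R^n\alpha_0)$. The
product of two forms $\chi^a_I$ with the same $a$ is zero. Therefore
$R^n\alpha_0$ is a nonzero multiple of
\[
\sum_{\mathbf I,\mathbf J}\sgn(\mathbf I)\sgn(\mathbf J)\,
\chi^1_{J_1}\omega^1_{I_1}\cdots\chi^n_{J_n}\omega^n_{I_n}\,
(d\eta)^{p+1}\Theta .
\]
Integration over $Y$ retains only the terms with $\mathbf I=\mathbf J$.
So $\ell\circ\iota$ takes the value $(p+1)(kn)!/k!^n$ on this form, and
$\ell(\beta)\ne0$.

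The form $\beta$ has degree $2n+p$ and antiholomorphic degree at most
$n$, so $\beta\in F^{n+p}A$. Since $D\beta\in F^{2n+p+1}A$, it defines a
class in $E^{n+p,n}_{n+1}$. If $d_{n+1}[\beta]$ were zero, then by Theorem
\ref{thm:degeneration} and Lemma \ref{lem:filtered}(a) the form $\beta$
would be the sum of a closed form and an element of $F^{n+p+1}A$. This
contradicts Lemma \ref{lem:ell}.
\end{proof}

\begin{exmpl}
For $k=3$ and $r\ge2$ we obtain a projective, projected supermanifold of
dimension $(r-1\,|\,3r-2)$ whose page $E_r$ is infinite dimensional. For
$r=2$ it is a bundle over a curve of genus $4$, with global odd
coordinates $\theta_1,\theta_2,\theta_3$. The periods of the fourth odd
coordinate are combinations of $\theta_1$, $\theta_2$, $\theta_3$ and
$\theta_1\theta_2\theta_3$. \qed
\end{exmpl}

\subsection{Sharpness in every dimension.}
A supermanifold $X$ is a retract of $X\times\PP^a\times\C^{0|b}$, so its
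spectral sequence is a direct summand of that of the product. The
product is $k$-split, projected or projective whenever $X$ is. This lets
us raise the dimensions of our examples.

\begin{thm}\label{thm:sharp}
Let $m\ge1$ and $k\ge2$.

\textup{(a)} For every $n\ge0$ there is a projective $k$-split
supermanifold of dimension $(n|m)$ with $d_\rho\ne0$, where
$\rho=\min(n+1,\lceil m/k\rceil)$. For odd $k$ it can be chosen
projected.

\textup{(b)} Let $r\ge1$. The page $E_r$ is finite dimensional for all
compact $k$-split supermanifolds of odd dimension $m$ with K\"ahler
reduction if and only if $r>\lceil m/k\rceil$.
\end{thm}

\begin{proof}
(a) Put $n'=\rho-1$, so that $n'\le n$ and $kn'+1\le m$. It is enough to
give an example of dimension $(n'|kn'+1)$. For $n'=0$ take $\C^{0|1}$,
where $d_1\theta=d\theta\ne0$. For $n'\ge1$ use Theorem \ref{thm:even} if
$k$ is even and Theorem \ref{thm:flat} if $k$ is odd.

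(b) If $r>\lceil m/k\rceil$, then $E_r=E_\infty$ by Theorem
\ref{thm:degeneration}, and this has the dimension of
$H^\bullet(X_0,\C)$. Otherwise $k(r-1)+1\le m$. We then use $\C^{0|1}$ if
$r=1$, and Theorem \ref{thm:flat} with $n=r-1$ if $r\ge2$.
\end{proof}

\appendix
\section{Two calculations.}

\subsection{Identities in a Grassmann algebra.}
Let $f$ be homogeneous of degree $e\ge1$ in the $\theta_i$, and let
$j\ge1$. Then
\begin{align}
\sum_{|I|=j}\theta_I\,\partial_If&=\binom ej f,\label{eq:id1}\\
\sum_{|I|=j}d(\theta_I)\,\partial_If&=\binom{e-1}{j-1}df,\label{eq:id2}\\
\sum_{|I|=j}\theta_I\,d(\partial_If)&=(-1)^j\binom{e-1}{j}df.\label{eq:id3}
\end{align}
To prove these we may take $f=\theta_J$. Only the subsets $I\subset J$
contribute, and for them
\[
\theta_I\partial_If=f,\qquad
d(\theta_I)\,\partial_If=\sum_{i\in I}d\theta_i\,
\frac{\partial f}{\partial\theta_i}.
\]
Counting subsets gives \eqref{eq:id1} and \eqref{eq:id2}. To obtain
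\eqref{eq:id3}, apply $d$ to \eqref{eq:id1} and subtract \eqref{eq:id2}.

\subsection{Twisted differentials on a curve.}\label{app:twisted}
We solve \eqref{eq:psi} by the iteration that Green and Lazarsfeld
\cite{GL} use for deformations of line bundles. On a compact Riemann
surface every $2$-form with integral zero equals $d\partial\varphi$ for
some smooth function $\varphi$. Put
\[
\psi_I=\omega_I+\sum_{j\ge1}\partial\varphi_j,
\]
where $\varphi_j$ is homogeneous of degree $j$ in the $T_J$, with smooth
functions as coefficients. Then \eqref{eq:psi} becomes
\[
d\partial\varphi_1=T_I\mu-\sum_JT_J\chi_J\omega_I,\qquad
d\partial\varphi_{j+1}=-\sum_JT_J\chi_J\,\partial\varphi_j .
\]
The first right hand side has integral zero by our choice of bases. The
second is exact, because
$\chi_J\,\partial\varphi_j=\chi_J\,d\varphi_j=-d(\varphi_j\chi_J)$. So the
equations can be solved one after another.

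\end{document}
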